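\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Uq}{\mathbf{U}}
\newcommand{\Vq}{\mathbf{V}}
\newcommand{\Tq}{\mathbf{T}}

\begin{document}

\title[The presentation of Schur superalgebras]
{A Short Proof of the Presentation of Schur Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of El Turkey and Kujawa's presentations of the Schur
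superalgebra and the $q$-Schur superalgebra. The first follows from the adjoint
action on an associated graded algebra, and the second follows from the first by
setting $q=1$. No divided powers, quantum root vectors, or Schur--Weyl duality
are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Schur algebra}
The polynomial representations of $\operatorname{GL}(n)$ of degree $d$ are the
modules for the Schur algebra $S(n,d)$. Over $\Q$ this algebra is the image of
$U(\gl(n))$ acting on the $d$th tensor power of the natural module. Doty and
Giaquinto \cite{DG} showed that the kernel of the action is accounted for by two
evident facts: the diagonal matrix units act with sum $d$, and each of them acts
diagonalizably with eigenvalues in $\{0,\dotsc,d\}$. They proved a matching
statement for the $q$-Schur algebra.

Their method is to straighten products of divided powers and weight idempotents
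in the algebra defined by the proposed relations. This produces a spanning set,
whose size they compare with the dimension supplied by Schur--Weyl duality. A
second method, used for generalized Schur algebras in \cite{Doty,DGS}, rests on
the classification and complete reducibility of finite dimensional modules.

\subsection{The Schur superalgebra}
Replacing $\gl(n)$ by $\gl(m|n)$ gives the Schur superalgebra $S(m|n,d)$ and its
quantization $S_q(m|n,d)$. El Turkey and Kujawa \cite{EK} obtained presentations
of both by the first method. In the quantum case their proof calls on De Wit's
commutators of quantum root vectors \cite{W}, on an extension of these to divided
powers, and on a dimension formula from quantum Schur--Weyl duality \cite{M}.
Commutation formulas and spanning sets also underlie the presentations in type Q
due to Du and Wan \cite{DW} and, recently, Fu and Sun \cite{FS}. The second
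method does not transfer directly, since finite dimensional $\gl(m|n)$-modules
need not be semisimple. It would require further representation theory, such as
the complete reducibility results of Cheng and Kwon \cite{CK}.

\subsection{Results}
We give new proofs of the two presentations
\cite[Theorems 2.3.1 and 3.3.1]{EK}, for all $m$, $n$, and $d$. They appear below
as Theorems~\ref{T:main} and~\ref{T:quantum}. The case $n=0$ is the theorem of
Doty and Giaquinto.

The idea is to filter the algebra defined by the relations by degree. In the
associated graded algebra, a product of $d+1$ diagonal matrices is visibly zero.
One application of the Leibniz rule, with induction, shows that \emph{every}
product of $d+1$ matrices is zero. What survives in degrees at most $d$ acts
faithfully, because tensor space has enough places to hold the factors of a
monomial separately. The quantum theorem then follows by reduction modulo $q-1$.

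As in \cite{EK}, we start from the Serre presentation of $U(\gl(m|n))$ and from
the action of the quantum supergroup which defines $S_q(m|n,d)$. We assume no
result of \cite{DG} or \cite{EK}. The proof also yields a truncated PBW basis
(Corollary~\ref{C:basis}) and the presentations by weight idempotents
(Corollary~\ref{C:idempotent}). The integral basis theorems of \cite{EK} are
separate results, which we neither use nor reprove.

The individual steps have precedents. Lemma~\ref{L:cartan} is the leading term of
an identity in \cite[Proposition 4.2]{DG}. Proposition~\ref{P:vanish} is an
infinitesimal form of the density of diagonalizable matrices, the principle
behind injectivity in Chevalley's restriction theorem (see \cite{Se} for Lie
superalgebras). Proposition~\ref{P:independent} imitates the triangular relation
between power sums and monomial symmetric functions \cite[I.6]{Mac}.
Specializing a lattice at $q=1$ is a standard device (cf.\ \cite{Lu}), and it is
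pointed out in \cite{DG} that weight idempotents give relations in which one can
set $q=1$. Our contribution is to use these ideas in place of straightening and
dimension formulas.

\subsection{Future directions}
We use characteristic zero when we integrate a polynomial, and so our argument
gives no information on integral forms. One may ask whether it has a divided
power version. One may also ask whether it can shorten the proofs in type Q,
where the Cartan subalgebra has an odd part.

\section{Nonquantum Case}
Throughout the paper we fix integers $m,n\geq 0$ and $d\geq 1$ with
$N:=m+n\geq 1$. In this section the ground field is $\Q$.

\subsection{The Lie superalgebra $\gl(m|n)$}
Let $V$ be the superspace with basis $v_1,\dotsc,v_N$, where $v_i$ is even for
$i\leq m$ and odd for $i>m$. We write $\bar x$ for the parity of a homogeneous
element $x$. In any associative superalgebra we put
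\[
(\ad x)(y)=[x,y]=xy-(-1)^{\bar x\bar y}yx .
\]
This bracket makes $\End(V)$ into the Lie superalgebra $\fg=\gl(m|n)$. Let
$E_{i,j}$ denote the matrix units, and set
\[
e_i=E_{i,i+1},\qquad f_i=E_{i+1,i},\qquad H_i=E_{i,i}.
\]
We write $I=H_1+\dotsb+H_N\in\fg$ for the identity matrix. It should not be
confused with the unit of the enveloping superalgebra $U=U(\fg)$.

\subsection{The Schur superalgebra}
Identify $\End(V^{\otimes d})$ with $\End(V)^{\otimes d}$ by the usual sign rule.
For $x\in\End(V)$, let $x^{[p]}$ be the tensor with $x$ in place $p$ and $I$ in
all other places. Elements in different places supercommute. The action
$\rho_d\colon U\to\End(V^{\otimes d})$ is given by
\begin{equation}\label{E:action}
\rho_d(x)=x^{[1]}+\dotsb+x^{[d]}\qquad(x\in\fg),
\end{equation}
and its image is the \emph{Schur superalgebra} $S(m|n,d)$.

Set
\[
\Lambda=\{\lambda\in\Z_{\geq0}^N\mid \lambda_1+\dotsb+\lambda_N=d\}.
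\]
A basis tensor $v_{i_1}\otimes\dotsb\otimes v_{i_d}$ has \emph{weight}
$\lambda\in\Lambda$ if each $v_i$ occurs in it $\lambda_i$ times. In that case
$H_i$ acts on it by $\lambda_i$.

\subsection{A presentation of the Schur superalgebra}
Put $s_m=-1$ and $s_i=1$ for $i\neq m$. For $i\neq j$ put $c_{ij}=1$ if $|i-j|=1$
and $c_{ij}=0$ otherwise. In all lists of relations the subscripts take every
value for which the generators involved exist.

\begin{thm}[El Turkey--Kujawa]\label{T:main}
The superalgebra $S(m|n,d)$ has a presentation with generators $e_i,f_i$
$(1\leq i<N)$ and $H_i$ $(1\leq i\leq N)$, of which $e_m,f_m$ are odd and the
rest are even, and relations
\begin{enumerate}
\item[(R1)] $[H_i,H_j]=0$;
\item[(R2)] $[e_i,f_j]=\delta_{ij}(H_i-s_iH_{i+1})$;
\item[(R3)] $[H_i,e_j]=(\delta_{i,j}-\delta_{i,j+1})e_j$ and
$[H_i,f_j]=-(\delta_{i,j}-\delta_{i,j+1})f_j$;
\item[(R4)] $[e_m,e_m]=0$, \ $(\ad e_i)^{1+c_{ij}}e_j=0$ for $i\neq j$ and
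$i\neq m$, and\\ $[e_m,[e_{m-1},[e_m,e_{m+1}]]]=0$ if $m,n\geq2$;
\item[(R5)] the relations \textup{(R4)} with $f$ in place of $e$;
\item[(R6)] $H_1+\dotsb+H_N=d$;
\item[(R7)] $H_i(H_i-1)\dotsm(H_i-d)=0$.
\end{enumerate}
\end{thm}

\subsection{Strategy and simplifications}
Let $T$ denote the superalgebra with this presentation. The Serre presentation
\cite{LS,Z2} says that (R1)--(R5) are defining relations for $U$ on the
generators $e_i,f_i,H_i$. Hence $T$ is the quotient of $U$ by (R6) and (R7).
These two relations hold on every basis tensor, so $\rho_d$ induces a surjection
$T\to S(m|n,d)$. We must show that it is injective.

Let $B$ be the set of all matrix units except $E_{1,1}$, with any total order.
Note that $B\cup\{I\}$ is a basis of $\fg$. An \emph{ordered monomial of degree
$k$} is a word $b_1\dotsm b_k$ with $b_1\leq\dotsb\leq b_k$ in $B$ and with no
odd letter repeated. We will show that the ordered monomials of degree at most
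$d$ span $T$, and that they act on $V^{\otimes d}$ by linearly independent
operators.

\subsection{The associated graded superalgebra}
Let $T_k\subseteq T$ be the span of the products of at most $k$ elements of
$\fg$, with $T_{-1}=0$, and let
\[
R=\bigoplus_{k\geq0}R_k,\qquad R_k=T_k/T_{k-1}.
\]
When computing in $R$ we regard $x\in\fg$ as an element of $R_1$. These elements
generate $R$, and they supercommute because $[\fg,\fg]\subseteq\fg$. For
homogeneous $x\in\fg$ the superderivation $\ad x$ of $T$ preserves every $T_k$.
It therefore induces a superderivation $D_x$ of $R$, which sends $y\in\fg$ to the
element $[x,y]$ of $\fg$.

\begin{lem}\label{L:cartan}
Every monomial $H_1^{\mu_1}\dotsm H_N^{\mu_N}$ of degree $d+1$ is zero in $R$.
\end{lem}

\begin{proof}
By (R1), (R6), and (R7), the left multiplications by $H_1,\dotsc,H_N$ on $T$ are
simultaneously diagonalizable, with joint eigenvalues in $\Lambda$. Each
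$\lambda\in\Lambda$ has $\lambda_i<\mu_i$ for some $i$. Hence
\[
\prod_{i=1}^N H_i(H_i-1)\dotsm(H_i-\mu_i+1)=0\quad\text{in }T.
\]
Now take the class of the left side in $R_{d+1}$.
\end{proof}

\begin{prop}\label{P:vanish}
We have $R_{d+1}=0$. Consequently $T$ is spanned by the ordered monomials of
degree at most $d$.
\end{prop}

\begin{proof}
We show by induction on $r$ that a product of $d+1$ matrix units, exactly $r$ of
which are off-diagonal, is zero in $R$. The case $r=0$ is Lemma~\ref{L:cartan}.

For $r\geq1$ write the product as $p\,x\,y$, where $p$ is a monomial of degree
$d+1-r$ in $H_1,\dotsc,H_N$, where $x=E_{i,j}$ with $i\neq j$, and where $y$ is a
product of $r-1$ off-diagonal matrix units. Choose a homogeneous polynomial $P$
of degree $d+2-r$ in $H_1,\dotsc,H_N$ with
\[
\Bigl(\frac{\partial}{\partial H_j}-\frac{\partial}{\partial H_i}\Bigr)P=p .
\]
This is possible because a linear change of variables turns the operator into a
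partial derivative. Since $D_x(H_l)=(\delta_{jl}-\delta_{il})x$, we have
$D_x(P)=p\,x$, and so
\[
p\,x\,y=D_x(Py)-P\,D_x(y).
\]
Both $y$ and $D_x(y)$ lie in $R_{r-1}$. Thus $Py$ and $P\,D_x(y)$ are linear
combinations of products of $d+1$ matrix units, at most $r-1$ of which are
off-diagonal. Both vanish by induction, and hence so does $p\,x\,y$.

As $R$ is generated in degree one, it follows that $R_k=0$ for all $k>d$. By (R6)
we have $I=0$ in $R_1$, so $B$ generates $R$. By supercommutativity $R_k$ is then
spanned by the ordered monomials of degree $k$. Lifting to $T$ gives the second
statement.
\end{proof}

\subsection{A basis for the Schur superalgebra}

\begin{prop}\label{P:independent}
The images under $\rho_d$ of the ordered monomials of degree at most $d$ are
linearly independent.
\end{prop}

\begin{proof}
The tensors with all $d$ factors in $B\cup\{I\}$ form a basis of
$\End(V)^{\otimes d}$. Call the number of factors from $B$ the \emph{length} of
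such a tensor. For an ordered monomial $u=b_1\dotsm b_k$ with $k\leq d$, put
\[
t_u=b_1\otimes\dotsb\otimes b_k\otimes I^{\otimes(d-k)}.
\]
By \eqref{E:action},
\[
\rho_d(u)=\sum_{1\leq p_1,\dotsc,p_k\leq d}b_1^{[p_1]}\dotsm b_k^{[p_k]}.
\]
A summand in which two of the places coincide is a combination of basis tensors
of length less than $k$. Any other summand is, up to sign, a basis tensor whose
factors from $B$ are $b_1,\dotsc,b_k$ in some order. The summands equal to
$\pm t_u$ come from permuting equal letters of $u$. Repeated letters are even, so
these summands all equal $+t_u$.

Thus $t_u$ occurs in $\rho_d(u)$ with positive coefficient, and it does not occur
in $\rho_d(u')$ for any other ordered monomial $u'$ of degree at most $k$. Given
a nontrivial linear combination of ordered monomials of degree at most $d$, let
$u$ be one of largest degree occurring in it. Then $t_u$ occurs in the image of
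the combination, which is therefore nonzero.
\end{proof}

By Propositions~\ref{P:vanish} and~\ref{P:independent}, the map $T\to S(m|n,d)$
takes a spanning family to a linearly independent family. It is therefore
injective. This proves Theorem~\ref{T:main}, together with the following.

\begin{cor}\label{C:basis}
The ordered monomials of degree at most $d$ form a basis of $S(m|n,d)$.
\end{cor}

For $n=0$ a basis of this kind was conjectured in \cite{DG}, in the remark after
the presentation theorem. A set of the same shape is used for counting in
\cite[Lemma 2.14.2]{EK}.

\section{Quantum Case}
We now work over $\Q(q)$, with $q$ an indeterminate. Put $q_a=q$ for $a\leq m$
and $q_a=q^{-1}$ for $a>m$. For $c\in\Z$ let $[c]=(q^c-q^{-c})/(q-q^{-1})$. This
is a Laurent polynomial whose value at $q=1$ is $c$. For a scalar $t$ we write
$[x,y]_t=xy-tyx$.

\subsection{The quantum supergroup for $\gl(m|n)$}
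The superalgebra $\Uq=U_q(\gl(m|n))$ of \cite{W,Z} has generators $E_a,F_a$
$(1\leq a<N)$ and $K_a^{\pm1}$ $(1\leq a\leq N)$, of which $E_m,F_m$ are odd and
the rest are even. With $X$ standing for either of the letters $E$ and $F$, its
relations are
\begin{enumerate}
\item[(Q1)] $K_aK_b=K_bK_a$ and $K_aK_a^{-1}=K_a^{-1}K_a=1$;
\item[(Q2)] $K_aE_b=q_a^{\delta_{a,b}-\delta_{a,b+1}}E_bK_a$ and
$K_aF_b=q_a^{\delta_{a,b+1}-\delta_{a,b}}F_bK_a$;
\item[(Q3)] $[E_a,F_b]=\delta_{ab}
\dfrac{K_aK_{a+1}^{-1}-K_a^{-1}K_{a+1}}{q_a-q_a^{-1}}$, and $X_aX_b=X_bX_a$ for
$|a-b|>1$;
\item[(Q4)] $X_m^2=0$;
\item[(Q5)] $X_a^2X_b-[2]X_aX_bX_a+X_bX_a^2=0$ for $|a-b|=1$ and $a\neq m$, and\\
$[X_m,[X_{m-1},[X_m,X_{m+1}]_q]_{q^{-1}}]=0$ if $m,n\geq2$.
\end{enumerate}
In \cite{EK} the relations (Q5) are written with root vectors. Substituting the
definition of those vectors gives the form above, up to nonzero scalars. See
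Remark~\ref{R:serre} concerning $m=1$ or $n=1$.

\subsection{The $q$-Schur superalgebra}
The superalgebra $\Uq$ acts on $\Vq=\Q(q)\otimes V$. The generators $E_a$ and
$F_a$ act by the matrices $e_a$ and $f_a$, and $K_av_b=q_a^{\delta_{ab}}v_b$. The
comultiplication
\begin{equation}\label{E:coproduct}
\begin{aligned}
\Delta(E_a)&=E_a\otimes K_a^{-1}K_{a+1}+1\otimes E_a,\\
\Delta(F_a)&=F_a\otimes1+K_aK_{a+1}^{-1}\otimes F_a,\\
\Delta(K_a)&=K_a\otimes K_a
\end{aligned}
\end{equation}
and the sign rule give an action on $\Vq^{\otimes d}$. The image of $\Uq$ in
$\End(\Vq^{\otimes d})$ is the \emph{$q$-Schur superalgebra} $S_q(m|n,d)$.

\subsection{A presentation of the $q$-Schur superalgebra}

\begin{thm}[El Turkey--Kujawa]\label{T:quantum}
The superalgebra $S_q(m|n,d)$ has a presentation with the generators of $\Uq$,
the relations \textup{(Q1)--(Q5)}, and the relations
\begin{enumerate}
\item[(Q6)] $K_1\dotsm K_mK_{m+1}^{-1}\dotsm K_N^{-1}=q^d$;
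\item[(Q7)] $(K_a-1)(K_a-q_a)\dotsm(K_a-q_a^d)=0$.
\end{enumerate}
\end{thm}

\subsection{Strategy and simplifications}
Let $\Tq$ denote the superalgebra with this presentation. Since $K_a$ acts on a
basis tensor of weight $\lambda$ by $q_a^{\lambda_a}$, relations (Q6) and (Q7)
hold on $\Vq^{\otimes d}$. So it again suffices to prove that $\Tq$ acts
faithfully. We will find a lattice in $\Tq$ whose reduction modulo $q-1$ is a
quotient of $T$, and apply Theorem~\ref{T:main}.

\subsection{The weight idempotents}
By (Q1), (Q7), and the Chinese remainder theorem, $1\in\Tq$ is a sum of pairwise
orthogonal idempotents $1_\lambda$, for $\lambda\in\{0,\dotsc,d\}^N$, which are
polynomials in the $K_a$ and satisfy $K_a1_\lambda=q_a^{\lambda_a}1_\lambda$.
Relation (Q6) gives $q^{\lambda_1+\dotsb+\lambda_N}1_\lambda=q^d1_\lambda$, so
$1_\lambda=0$ unless $\lambda\in\Lambda$. We put $1_\lambda=0$ for all
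$\lambda\in\Z^N\setminus\Lambda$. Let $\alpha_a\in\Z^N$ have $1$ in position $a$,
$-1$ in position $a+1$, and zeros elsewhere.

\begin{lem}\label{L:idempotents}
The following hold in $\Tq$:
\begin{gather}
E_a1_\lambda=1_{\lambda+\alpha_a}E_a,\qquad
F_a1_\lambda=1_{\lambda-\alpha_a}F_a\qquad(\lambda\in\Z^N),\label{E:shift}\\
[E_a,F_b]=\delta_{ab}\sum_{\lambda\in\Lambda}
[\lambda_a-s_a\lambda_{a+1}]\,1_\lambda.\label{E:commutator}
\end{gather}
\end{lem}

\begin{proof}
For every $\mu\in\Z^N$, the space $1_\mu\Tq$ consists of those $x$ with
$K_bx=q_b^{\mu_b}x$ for all $b$. So (Q2) gives
$E_a1_\mu\in1_{\mu+\alpha_a}\Tq$, and
\[
1_{\lambda+\alpha_a}E_a=\sum_{\mu}1_{\lambda+\alpha_a}E_a1_\mu=E_a1_\lambda .
\]
The same argument applies to $F_a$. Finally $q_{a+1}=q_a^{s_a}$, so
$K_aK_{a+1}^{-1}1_\lambda=q_a^{\lambda_a-s_a\lambda_{a+1}}1_\lambda$. Thus
\eqref{E:commutator} follows from (Q3).
\end{proof}

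\subsection{Specialization at $q=1$}
Let $\OO\subset\Q(q)$ be the ring of rational functions with no pole at $q=1$. It
is a discrete valuation ring with $\OO/(q-1)=\Q$. Let $L$ be the
$\OO$-subalgebra of $\Tq$ generated by all $E_a$, $F_a$, and $1_\lambda$. It
contains $K_a^{\pm1}=\sum_\lambda q_a^{\pm\lambda_a}1_\lambda$, so it spans $\Tq$
over $\Q(q)$. Put $\overline L=L/(q-1)L$.

\begin{lem}\label{L:finite}
The $\OO$-module $L$ is free of finite rank.
\end{lem}

\begin{proof}
In a product of generators, use \eqref{E:shift} to move the idempotents to the
right, and use \eqref{E:commutator} to move each $F$ to the left of each $E$. The
extra terms contain fewer letters $E$ and $F$. By induction, $L$ is spanned over
$\OO$ by the elements
\[
F_{a_1}\dotsm F_{a_r}E_{b_1}\dotsm E_{b_t}1_\lambda\qquad(\lambda\in\Lambda).
\]
The quantity $\sum_a a\lambda_a$ lies between $d$ and $Nd$ for
$\lambda\in\Lambda$, and it drops by one when any $\alpha_b$ is added to
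$\lambda$. By \eqref{E:shift}, the displayed element is therefore zero if $r$ or
$t$ exceeds $(N-1)d$. So $L$ is finitely generated. It is torsion free because it
lies in a $\Q(q)$-vector space, and hence it is free.
\end{proof}

\begin{lem}\label{L:reduction}
There is a surjective homomorphism $\pi\colon T\to\overline L$ with
\[
e_a\mapsto E_a,\qquad f_a\mapsto F_a,\qquad
H_a\mapsto\sum_{\lambda\in\Lambda}\lambda_a1_\lambda .
\]
\end{lem}

\begin{proof}
The proposed images satisfy (R1), (R6), and (R7) because the $1_\lambda$ are
orthogonal idempotents with sum $1$. They satisfy (R3) by \eqref{E:shift}. At
$q=1$, equation \eqref{E:commutator} becomes (R2), while (Q4), (Q5), and the
second part of (Q3) give (R4) and (R5). So $\pi$ exists. By interpolation on the
finite set $\Lambda$, each $1_\lambda$ is the image of a polynomial in the $H_a$.
So $\pi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quantum}]
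Write operators on $\Vq^{\otimes d}$ as matrices with respect to the basis
tensors. The idempotent $1_\lambda$ acts as the projection onto the span of the
tensors of weight $\lambda$. By \eqref{E:coproduct}, the matrices of $E_a$ and
$F_a$ have entries in $\Z[q,q^{-1}]$, and at $q=1$ they become the matrices of
$\rho_d(e_a)$ and $\rho_d(f_a)$. Evaluation at $q=1$ thus defines a homomorphism
$\varphi\colon\overline L\to\End(V^{\otimes d})$, and the composite
\[
T\xrightarrow{\ \pi\ }\overline L\xrightarrow{\ \varphi\ }\End(V^{\otimes d})
\]
is the map induced by $\rho_d$. This composite is injective by
Theorem~\ref{T:main}. Since $\pi$ is surjective, $\varphi$ is injective.

Let $x\in\Tq$ be nonzero. By Lemma~\ref{L:finite}, after multiplying $x$ by an
integer power of $q-1$ we may assume that it lies in $L$ but not in $(q-1)L$. As
$\varphi$ is injective, the matrix of $x$ is nonzero at $q=1$, and so it is
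nonzero. Hence $\Tq$ acts faithfully.
\end{proof}

\begin{rem}\label{R:serre}
The wording of (Q5) in \cite{EK} can be read as omitting the cubic relations too
when $m=1$ or $n=1$. The theorem holds on that reading as well. In fact, for any
$m$ and $n$, the cubic relations and the second part of (Q3) may be left out of
the definition of $\Tq$ (compare \cite[Section 5]{DG2} in the even case).

Indeed, we used them only to obtain $(\ad E_i)^{1+c_{ij}}E_j=0$ in $\overline L$
for $i\neq j$ and $i\neq m$, and likewise for $F$. Without them $\overline L$ is
still finite dimensional and satisfies (R1)--(R3). So $\ad E_i$ and $\ad F_i$
make it a finite dimensional $\mathfrak{sl}(2)$-module. The vector $E_j$ has
weight $-c_{ij}$ and is killed by $\ad F_i$, hence also by
$(\ad E_i)^{1+c_{ij}}$. The argument for $F_j$ is symmetric.
\end{rem}

\subsection{A weight idempotent presentation}
A change of generators now recovers \cite[Theorems 2.15.1 and 3.13.1]{EK}. In the
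second of these, the coefficient in the formula for $[E_a,F_b]$ is to be read as
a quantum integer, as in \eqref{E:commutator}.

\begin{cor}\label{C:idempotent}
The superalgebra $S_q(m|n,d)$ has a presentation with generators $E_a$, $F_a$,
and even elements $1_\lambda$ $(\lambda\in\Lambda)$, and the following relations:
the $1_\lambda$ are orthogonal idempotents with sum $1$; equations
\eqref{E:shift} and \eqref{E:commutator} hold, where $1_\lambda=0$ for
$\lambda\notin\Lambda$; and \textup{(Q4)}, \textup{(Q5)}, and the second part of
\textup{(Q3)} hold. Setting $q=1$ gives a presentation of $S(m|n,d)$.
\end{cor}

\begin{proof}
These relations hold in $\Tq$ by Lemma~\ref{L:idempotents}. Conversely, in the
superalgebra they define, the elements $E_a$, $F_a$, and
$K_a^{\pm1}=\sum_\lambda q_a^{\pm\lambda_a}1_\lambda$ satisfy (Q1)--(Q7), as one
sees on multiplying by each $1_\lambda$. The two resulting homomorphisms are
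mutually inverse on generators. The same argument applies to $T$, using the joint
spectral idempotents of the $H_a$ and the formula
$H_a=\sum_\lambda\lambda_a1_\lambda$.
\end{proof}

\end{document}
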